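\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Moments of primes in intervals of any length]{Gaussian lower bounds for moments of primes in short intervals of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De la Bret\`eche and Fiorilli proved under the Riemann Hypothesis that a weighted $2m$-th moment of primes in intervals of relative length $\delta$ is at least Gaussian when $\delta\geq(\log X)^{-1/(m-1)+o(1)}$. We show unconditionally that, for every large $X$ and every small $\delta$, this bound holds for all $m\leq\delta^{-1/2}$ with at most one exception. An exceptional $m\geq 2$ costs at most a factor $1-2^m/\binom{2m}{m}$. For the fourth and sixth moments we also remove the smoothing, after averaging over $\delta$.
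\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the lower bounds predicted by~\cite[Conjecture 1]{MS04}. Write $\mu_{2m}:=(2m)!/(2^mm!)$ and $\mu_{2m+1}:=0$ for the moments of the standard normal law.

\begin{conjecture}[Montgomery, Soundararajan]\label{conj}
Let $\eps>0$ and $n\geq1$ be fixed. As $X\to\infty$, the estimate
\begin{equation}\label{MS}
\frac1X\int_1^X\frac{(\psi(x+\delta X)-\psi(x)-\delta X)^n}{X^{n/2}}\d x=(\mu_n+o(1))\big(\delta\log(\delta^{-1})\big)^{n/2}
\end{equation}
holds uniformly in the range $X^{-1}(\log X)^{1+\eps}\leq\delta\leq X^{-\eps}$.
\end{conjecture}

In part of this range, \eqref{MS} is derived in~\cite{MS04} from a uniform prime tuple conjecture. The case $n=2$ is tied to the pair correlation of zeros~\cite{GM87}, and lower bounds for it are given in~\cite{G95}. For long intervals, Leung~\cite{L24} obtains a Gaussian law from the Riemann Hypothesis (RH) together with linear independence of the zeros.

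The work closest to ours is that of de la Bret\`eche and Fiorilli~\cite{BF21}, whose setting we adopt. Fix $0<\kappa<\frac12$. Let $\mathcal E_\kappa$ consist of the even differentiable $\eta:\R\to\R$ with $\widehat\eta(0)>0$ and
$$\eta(t),\eta'(t)\ll \e^{-\kappa|t|},\qquad 0\leq\widehat\eta(\xi)\ll(|\xi|+1)^{-1}(\log(|\xi|+2))^{-2-\kappa},$$
where $\widehat\eta(\xi)=\int_\R\eta(t)\e^{-2\pi i\xi t}\d t$. Let $\mathcal U$ consist of the non-zero, even, continuous and integrable $\Phi$ with $\Phi,\widehat\Phi\geq0$. Such a function satisfies $\Phi\leq\Phi(0)$. Put
$$\psi_\eta(x,\delta):=\sum_{n\geq1}\frac{\Lambda(n)}{n^{1/2}}\eta\Big(\delta^{-1}\log\frac nx\Big),\qquad \mathcal L_\eta(s):=\int_\R\e^{sw}\eta(w)\d w,$$
and define $M_{2m}=M_{2m}(X,\delta;\eta,\Phi)\in[0,\infty]$ by
$$M_{2m}:=\frac1{(\log X)\int_0^\infty\Phi}\int_1^\infty\Phi\Big(\frac{\log x}{\log X}\Big)\big(\psi_\eta(x,\delta)-x^{1/2}\delta\mathcal L_\eta(\tfrac\delta2)\big)^{2m}\frac{\d x}x.$$
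Throughout, $\delta$ is small and
$$L:=\log(\delta^{-1}),\qquad V:=\delta\int_\R\widehat\eta(\xi)^2(L+\log|\xi|)\d\xi\asymp\delta L.$$
For even moments, \cite[Theorem 1.2]{BF21} states that under RH, if $2m\leq(L/\delta)^{1/2}$, then
\begin{equation}\label{BF}
M_{2m}\geq\mu_{2m}V^m\Big(1+O\Big(\frac{m^2\delta}L\Big)\Big)+O\Big(\frac{\delta(KL)^{2m}}{\log X}\Big)
\end{equation}
for some constant $K$. For fixed $m\geq2$ this is informative only when $\delta\geq(\log X)^{-1/(m-1)+o(1)}$. Without RH, the Gaussian bound is obtained in~\cite{BF21} in that range along a sequence of values of $X$. The extension to number fields by de la Bret\`eche and Kuperberg~\cite{BK23} has the same restriction on $\delta$.

The proof of~\eqref{BF} rests on the positivity of the coefficients in the explicit formula. Its last term comes from the peak of the sum over zeros at $x=1$. Our main idea is to minorize the $2m$-th power of that sum by a trigonometric series which still has non-negative coefficients, but has a smaller degree and hence a lower peak. This leads to a bound in which $X$ does not appear.

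\begin{theorem}\label{main}
Let $\eta\in\mathcal E_\kappa$ and $\Phi\in\mathcal U$. There are constants $c,K,\delta_0,X_0>0$ such that, with
$$G_m:=\mu_{2m}V^m\exp(-Km^2\delta/L),$$
the following hold unconditionally for all $X\geq X_0$ and all $0<\delta\leq\delta_0$. If $2\leq m\leq\delta^{-1}L^{-100}$, then
\begin{equation}\label{A}
M_{2m}\geq G_m\Big(1-\frac{m!}{\mu_{2m}}-\e^{-\sqrt L}\Big).
\end{equation}
If $1\leq m\leq cL/\delta$, then
\begin{equation}\label{B}
M_{2m}\geq\max\Big\{G_m-\frac{\delta(KL)^{2m}}{\log X},\ \frac{\delta c^{2m}}{\log X}\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The ratio $m!/\mu_{2m}=2^m/\binom{2m}m$ decays exponentially. For $m=2,3,4,5$, the factor $1-m!/\mu_{2m}$ equals $\frac13,\frac35,\frac{27}{35},\frac{55}{63}$.
\item The first bound in~\eqref{B} is~\eqref{BF} without RH, and with the range of $m$ squared. The constants are ineffective, since they depend on a hypothetical zero off the critical line.
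\item The second bound in~\eqref{B} comes from $x$ near $2$. It shows that $M_{2m}/V^m\to\infty$ as $\delta\to0$ with $\delta\leq(\log X)^{-1/(m-1)-\eps}$, for fixed $m\geq2$. So $M_{2m}$ has no Gaussian asymptotic in that range, and our lower bounds there are not evidence for a Gaussian law. The new inequality behind~\eqref{A}, Proposition~\ref{key}, does survive the deletion of small $x$.
\end{enumerate}
\end{remark}

Taken together, the bounds of Theorem~\ref{main} give the full Gaussian constant for all orders but one.

\begin{cor}\label{allbutone}
Let $\eta\in\mathcal E_\kappa$, $\Phi\in\mathcal U$ and $0<\eps<1$. There is $c_\eps>0$ such that, for all $X\geq X_0$ and $0<\delta\leq c_\eps$, the inequality
\begin{equation}\label{gauss}
M_{2m}\geq(1-\eps)\mu_{2m}V^m
\end{equation}
holds for every $1\leq m\leq c_\eps(L/\delta)^{1/2}$, with at most one exception. An exceptional $m$ satisfies
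\begin{equation}\label{window}
m\ll_\eps1,\qquad L^{-m}\ll_\eps\delta^{m-1}\log X\ll_\eps L^m.
\end{equation}
\end{cor}

For fixed $m\geq2$, the bound~\eqref{gauss} therefore holds for every small $\delta$ that is not within a factor $(\log\log X)^3$ of $(\log X)^{-1/(m-1)}$. We have not been able to remove the exception. The next result shows that RH and the Riemann--von Mangoldt formula do not say enough about the zeros to do so.

\begin{proposition}\label{barrier}
Fix $m\geq2$, and take $\eta(t)=\e^{-\pi t^2}$ and $\Phi(t)=(\sin(\pi t)/\pi t)^2$. There is $c_m>0$ such that for every small $\delta$ one can find $T\asymp_m\delta^{1-m}L^m$ and positive reals $\gamma_1,\gamma_2,\dots$ with
$$\#\{k:\gamma_k\leq U\}=\frac U{2\pi}\log\frac U{2\pi\e}+O(1)\qquad(U>0),$$
for which
\begin{equation}\label{fake}
\frac2T\int_{1/2}^\infty\Phi\Big(\frac tT\Big)\Big(2\delta\sum_k\widehat\eta\Big(\frac{\delta\gamma_k}{2\pi}\Big)\cos(\gamma_kt)\Big)^{2m}\d t\leq(\mu_{2m}-c_m)V^m.
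\end{equation}
\end{proposition}

If the $\gamma_k$ are the true ordinates, RH holds and $T=\log X$, then the $2m$-th root of the left side of~\eqref{fake} is $M_{2m}^{1/2m}+O(\delta)$. This follows from Lemma~\ref{explicit} and the inequality $\frac12<\log2$.

We turn to the classical counting function, which is excluded by the condition $\widehat\eta\geq0$. Set
$$M^\sharp_{2m}(X,\delta;\Phi):=\frac1{(\log X)\int_0^\infty\Phi}\int_1^\infty\Phi\Big(\frac{\log x}{\log X}\Big)\frac{(\psi(x+\delta x)-\psi(x)-\delta x)^{2m}}{x^m}\frac{\d x}x.$$
The coefficients in the explicit formula now change sign. However, $\sin|y|/|y|$ is positive definite on $\R^3$, and for this reason an average over $\delta$ restores positivity when $m\leq3$.

\begin{theorem}\label{sharp}
Let $m\in\{2,3\}$ and $B>1$, and let $\Phi\in\mathcal U$ be non-increasing on $\R_{\geq0}$. If $\delta$ is small enough in terms of $B$ and $\Phi$, and $\log X\geq\delta^{1-m}L^{m+1}$, then unconditionally
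$$\frac1{\log B}\int_{\delta/B}^\delta\frac{M^\sharp_{2m}(X,h;\Phi)}{(h\log(h^{-1}))^m}\frac{\d h}h\geq\mu_{2m}-\frac{C_0}{\log B},$$
where $C_0$ is absolute.
\end{theorem}

This yields an $\Omega$-result with the Gaussian constant for the unweighted moments in~\eqref{MS}, for intervals longer than those of Conjecture~\ref{conj}.

\begin{cor}\label{omega}
Let $n\in\{4,6\}$ and $\eps>0$. There are arbitrarily large $X$, and $\delta\in[(\log X)^{-1},(\log X)^{-1/4}]$, for which the left side of~\eqref{MS} exceeds $(\mu_n-\eps)(\delta\log(\delta^{-1}))^{n/2}$.
\end{cor}

\section{Proof of Theorem~\ref{main}}

Implied constants may depend on $\kappa$, $\eta$ and $\Phi$. We write $T:=\log X$ and
$$\langle f\rangle:=\frac1{T\int_0^\infty\Phi}\int_0^\infty\Phi\Big(\frac tT\Big)f(t)\d t,$$
which is a mean with respect to a probability measure. We also put
$$\Delta(t):=\psi_\eta(\e^t,\delta)-\e^{t/2}\delta\mathcal L_\eta(\tfrac\delta2),\qquad D_h(t):=\e^{-t/2}\big(\psi(\e^t+h\e^t)-\psi(\e^t)-h\e^t\big).$$
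Thus $M_{2m}=\langle\Delta^{2m}\rangle$ and $M_{2m}^\sharp(X,h;\Phi)=\langle D_h^{2m}\rangle$.

The letter $\gamma$ runs over the ordinates of the non-trivial zeros of $\zeta$. A multiple zero provides several distinct indices, and we fix an involution $\gamma\mapsto-\gamma$ of the indices. By the Riemann--von Mangoldt formula,
\begin{equation}\label{RvM}
\#\{0<\gamma\leq U\}=\frac U{2\pi}\log\frac U{2\pi\e}+O(\log(U+2)).
\end{equation}
Majorizing a unit interval by a Fej\'er kernel, we deduce that for summable $(b_\gamma)$ and real $w$,
\begin{equation}\label{local}
\int_w^{w+1}\Big|\sum_\gamma b_\gamma\e^{i\gamma t}\Big|^2\d t\ll\sum_{|\gamma-\gamma'|\leq1}|b_\gamma b_{\gamma'}|\ll\sum_\gamma|b_\gamma|^2\log|\gamma|.
\end{equation}

The following is contained in~\cite[Lemmas 2.1 and 2.2]{BF21}, together with~\eqref{RvM}.

\begin{lemma}\label{explicit}
Assume RH. Put $a_\gamma:=\delta\widehat\eta(\delta\gamma/2\pi)$ and $Z(t):=\sum_\gamma a_\gamma\e^{i\gamma t}$. Then
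$$0\leq a_\gamma\ll\delta,\qquad\sum_\gamma a_\gamma\ll L,\qquad\sum_\gamma a_\gamma^2=V+O(\delta^2),$$
and for $t\geq0$ we have
$$\Delta(t)+Z(t)\ll L\e^{-\kappa t/\delta}+\delta\e^{-t/2}\Big(1+\frac1{t+\delta}\Big).$$
In particular $\Delta(t),Z(t)\ll L$ and $\int_0^\infty|\Delta+Z|\ll\delta L$.
\end{lemma}

It is convenient to phrase the positivity argument of~\cite{BF21} as follows. Let $(z_\gamma)_{\gamma>0}$ be independent and uniform on the unit circle, and put $z_{-\gamma}:=\overline{z_\gamma}$. For a finitely supported integer vector $\mathbf k=(k_\gamma)_{\gamma>0}$, write $z^{\mathbf k}=\prod z_\gamma^{k_\gamma}$ and $|\mathbf k|=\sum|k_\gamma|$. We call $P=\sum_{\mathbf k}p_{\mathbf k}z^{\mathbf k}$ \emph{admissible} if $p_{\mathbf k}=p_{-\mathbf k}\geq0$ and $\sum p_{\mathbf k}<\infty$. We denote by $P(t)$ its value at $z_\gamma=\e^{i\gamma t}$.

Sums and products of admissible series are admissible. For admissible $P$, the function $P(t)$ is real and even, $|P(t)|\leq P(0)$, and
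\begin{equation}\label{pos}
\langle P\rangle=\frac1{\widehat\Phi(0)}\sum_{\mathbf k}p_{\mathbf k}\,\widehat\Phi\Big(\frac T{2\pi}\sum_{\gamma>0}k_\gamma\gamma\Big)\geq p_{\mathbf 0}=\E P.
\end{equation}

\begin{lemma}\label{comb}
Let $a_\gamma=a_{-\gamma}$ be any summable real numbers. Put $Y:=\sum_\gamma a_\gamma z_\gamma$, $v:=\sum_\gamma a_\gamma^2$ and $a:=\max|a_\gamma|$. Then $\E Y^{2m}\leq\mu_{2m}v^m$, and if $2ma^2\leq v$, then
\begin{equation}\label{diag}
\E Y^{2m}\geq\mu_{2m}(v-2ma^2)^m.
\end{equation}
Suppose that all $a_\gamma\geq0$ and that $0\leq j\leq m/2$. Write $Y^m=R+S$, where $R$ collects the monomials $z^{\mathbf k}$ with $|\mathbf k|\leq m-2j$. Then $R$ and $S$ are admissible, and
$$R(0)\leq2^m(mv)^jY(0)^{m-2j},\qquad\E S^2\leq\nu_{m,j}v^m,\qquad\text{where }\ \nu_{m,j}:=m!\sum_{0\leq i<j}\binom m{2i}.$$
\end{lemma}

\begin{proof}
A tuple $(\gamma_1,\dots,\gamma_{2m})$ contributes to $\E Y^{2m}$ exactly when some perfect matching of its positions splits it into pairs $\{\gamma,-\gamma\}$. Its weight $\prod a_{\gamma_i}$ is then non-negative. There are $\mu_{2m}$ matchings, and the tuples compatible with a given one have total weight $v^m$. This gives the upper bound.

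For~\eqref{diag}, keep only the tuples whose $m$ pairs are distinct. Such a tuple determines its matching. Choosing the pairs one after another, each contributes a factor at least $v-2ma^2$.

A term in the expansion of $Y^m$ belongs to $R$ exactly when its $m$-tuple contains $j$ disjoint pairs $\{\gamma,-\gamma\}$. The positions of these pairs can be chosen in $\binom m{2j}\mu_{2j}\leq2^mm^j$ ways, which gives the bound on $R(0)$.

Finally, a tuple contributing to $\E S^2$ is compatible with some matching, and that matching has $i<j$ pairs among the first $m$ positions. For given $i$, the number of such matchings is
$$\binom m{2i}^2\mu_{2i}^2\,(m-2i)!=m!\binom m{2i}\frac{\mu_{2i}^2}{(2i)!}\leq m!\binom m{2i}.\qedhere$$
\end{proof}

We can now prove the central inequality. Expanding a non-negative square is a familiar way to obtain lower bounds, used for primes in~\cite{G95}. For $j=1$, our choice of square imitates that of the $m$-th Hermite polynomial.

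\begin{proposition}\label{key}
Assume RH. There is $C>0$ such that, for $1\leq m\leq L/(C\delta)$ and $0\leq j\leq m/2$,
$$M_{2m}\geq V^m\big(\mu_{2m}\e^{-Cm^2\delta/L}-\nu_{m,j}\e^{Cm\delta/L}\big)-\frac{\delta(CL)^{2m}}T\Big(\frac{m\delta}L\Big)^j.$$
If $m\geq2$ and $t_0\geq1$, the same bound holds for $\langle\Delta^{2m}\one_{t\geq t_0}\rangle$, with the last term multiplied by $t_0$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{comb} to the $a_\gamma$ of Lemma~\ref{explicit}, so that $Y(t)=Z(t)$. For any real $y$ and $t$,
$$y^2\geq2R(t)y-R(t)^2\geq(R^2+2RS)(t)-2R(0)\,|Z(t)^m-y|.$$
The series $R^2+2RS$ is admissible. Since $R$ and $S$ involve different values of $|\mathbf k|$, we have $\E RS=0$, and so $\E(R^2+2RS)=\E Y^{2m}-\E S^2$. Taking $y=(-\Delta(t))^m$ and using~\eqref{pos}, we find that
$$M_{2m}\geq\E Y^{2m}-\E S^2-2R(0)\big\langle|Z^m-(-\Delta)^m|\big\rangle.$$
We have $v=V(1+O(\delta/L))$ and $a^2\ll V\delta/L$, so Lemma~\ref{comb} bounds the first two terms as required. Lemmas~\ref{explicit} and~\ref{comb} also give, for some constant $C_1$,
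$$R(0)\leq(C_1L)^m\Big(\frac{m\delta}L\Big)^j,\qquad\int_0^\infty|Z^m-(-\Delta)^m|\ll m(C_1L)^{m-1}\delta L.$$
This proves the first claim.

For the second, take $y=(-\Delta(t))^m\one_{t\geq t_0}$. The last integral then grows by at most $\int_0^{t_0}|Z|^m$. This is $\ll t_0(C_1L)^{m-2}\delta L^2$, by~\eqref{local} and~\eqref{RvM}.
\end{proof}

For instance, take $j=1$, fix $m\geq3$, and delete all $x\leq\exp((\log X)^\eps)$ from the moment. Under RH, what remains is at least $(\mu_{2m}-m!+o(1))V^m$ as $\delta\to0$ with $\delta\geq(\log X)^{-(1-2\eps)/(m-2)}$.

Next we treat the case where RH fails. For the mean of $|\psi(x)-x|$, lower bounds valid for all large $X$ are known from work of Pintz~\cite{P85}. We need uniformity in $\delta$, but can afford a poor exponent.

\begin{lemma}\label{false}
If RH is false, there is $\theta>0$ such that, for all large $X$ and all small $\delta$, both $f=\Delta$ and $f=D_\delta$ satisfy $\langle|f|\one_{t\geq\sqrt T}\rangle\geq\delta X^\theta$.
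\end{lemma}

\begin{proof}
For $\delta\leq\kappa/10$ we have $\int_w^{w+1}|\eta((\log n-t)/\delta)|\d t\ll\delta\e^{-5|w-\log n|}$. Chebyshev's bound then gives
$$\int_w^{w+1}|\psi_\eta(\e^t,\delta)|\d t\ll\delta\min(\e^{w/2},\e^{5w}).$$
Hence, for $f=\Delta$,
\begin{equation}\label{cheb}
\int_w^{w+1}|f|\ll\delta\e^{w/2}\qquad(w\geq0).
\end{equation}
The same holds for $f=D_\delta$, because each $n$ is counted for a set of $t$ of measure at most $\delta$.

For $\frac12<\Re s<5$, the function $F(s):=\delta^{-1}\int_0^\infty f(t)\e^{-st}\d t$ equals, in the two cases,
\begin{gather*}
-\mathcal L_\eta(\delta s)\frac{\zeta'}\zeta(s+\tfrac12)-\frac{\mathcal L_\eta(\delta/2)}{s-\frac12}-\frac1\delta\int_{-\infty}^0\psi_\eta(\e^t,\delta)\e^{-st}\d t,\\
-\frac{(1+\delta)^{s+1/2}-1}{\delta(s+\frac12)}\,\frac{\zeta'}\zeta(s+\tfrac12)-\frac1{s-\frac12}.
\end{gather*}
Fix a zero $\frac12+s_0$ of $\zeta$ with $\Re s_0>0$, and put $s_1:=2+i\Im s_0$. These formulas continue $F$ meromorphically to a neighbourhood of the disc $|s-s_1|\leq2$, which does not contain $\frac12$. Let $q$ be the monic polynomial whose zeros, all simple, are those of $\zeta(s+\frac12)$ in this disc. Then $qF$ is holomorphic and bounded on the disc, uniformly in $\delta$. As $\delta\to0$, the factor multiplying $-\zeta'/\zeta$ tends to $\widehat\eta(0)$ or to $1$, so $|(qF)(s_0)|\gg1$.

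For $U\geq1$, put $I:=\delta^{-1}\int_0^U|f|$ and
$$g(s):=q(s)\Big(F(s)-\frac1\delta\int_0^Uf(t)\e^{-st}\d t\Big).$$
On $|s-s_1|=1$ we have $g\ll\e^{-U/2}$ by~\eqref{cheb}, and on $|s-s_1|=2$ we have $g\ll1+I$. Moreover $g(s_0)=(qF)(s_0)$, and $|s_0-s_1|=2^\lambda$ with $0<\lambda<1$. Hadamard's three circles theorem yields
$$1\ll\e^{-(1-\lambda)U/2}(1+I)^\lambda.$$
Thus $I\geq\e^{\theta'U}$ for some $\theta'>0$ and all large $U$.

Take $U=bT$, where $b>0$ is such that $\Phi\geq\Phi(0)/2$ on $[0,b]$. By~\eqref{cheb}, the range $t\leq\sqrt T$ contributes only $O(\e^{\sqrt T/2})$ to $I$. The lemma follows with $\theta=b\theta'/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We start with the second bound in~\eqref{B}. We have $\eta(0)=\int\widehat\eta>0$, so $\eta\geq\eta(0)/2$ on some interval $[-b,b]$. Let $|t-\log2|\leq b\delta$. The term $n=2$ contributes at least $\eta(0)(\log2)/\sqrt8$ to $\Delta(t)$, and everything else contributes $O(\delta)$. Hence $\Delta(t)\geq\eta(0)/5$. Also $\Phi(t/T)\geq\Phi(0)/2$ for large $X$. Therefore $M_{2m}\geq\delta c^{2m}/T$ for all $m\geq1$, if $c\leq1$ is small enough.

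\smallskip
\emph{Suppose that RH holds.} Take $c\leq1/C$ and $K\geq C$. The first bound in~\eqref{B} is the case $j=0$ of Proposition~\ref{key}. In proving~\eqref{A} we may assume that $\delta/T\leq c^{-2m}\mu_{2m}V^m$, since otherwise the previous paragraph suffices. For small $\delta$ we have $(CL/c)^2\leq L^3$, so Proposition~\ref{key} gives
\begin{equation}\label{last}
\frac{M_{2m}}{G_m}\geq1-\e^{2Km^2\delta/L}\Big(\frac{\nu_{m,j}}{\mu_{2m}}+L^{3m}(m\delta)^j\Big).
\end{equation}

If $2\leq m\leq L^{2/3}$, take $j=1$. As $\nu_{m,1}=m!$, the right side of~\eqref{last} is $1-m!/\mu_{2m}+O(\delta^{1/2})$.

If $L^{2/3}<m\leq\delta^{-1}L^{-100}$, take $j=\lceil m/25\rceil$. Then $(m\delta)^j\leq L^{-4m}$ and
$$\frac{\nu_{m,j}}{m!}\leq\sum_{r\leq2m/25}\binom mr\leq\Big(\frac{25\e}2\Big)^{2m/25}\leq\Big(\frac43\Big)^m,\qquad\frac{m!}{\mu_{2m}}\leq\frac{2m+1}{2^m}.$$
The quantity subtracted in~\eqref{last} is therefore at most
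$$1.01^m\big((2m+1)(2/3)^m+L^{-m}\big)\leq\e^{-\sqrt L}.$$
In both cases~\eqref{A} follows.

\smallskip
\emph{Suppose that RH fails.} Note that $\mu_{2m}\leq m^m$. If $X^\theta\geq\delta^{-2}$, then Lemma~\ref{false} and H\"older's inequality give $M_{2m}\geq\delta^{-2m}\geq(mV)^m$ for all $m\leq L/\delta$. This implies both claims.

Otherwise $T\leq2L/\theta$. For $m\leq L/\delta$ and large enough $C_2$ and $K$, we then have
$$(mV)^m\leq(C_2L^2)^m\frac{m\delta}L\leq\frac{\delta(KL)^{2m}}T,$$
so the first bound in~\eqref{B} is trivial. For $2\leq m\leq\delta^{-1}L^{-100}$ we have $mV\leq c^2/2$, whence
$$(mV)^m\leq m^2V^2(c^2/2)^{m-2}\ll c^{2m}\delta^2L^2.$$
For small $\delta$ it follows that $(mV)^m\leq\delta c^{2m}/T\leq M_{2m}$, which proves~\eqref{A}.
\end{proof}

\section{Proof of Corollary~\ref{allbutone} and Proposition~\ref{barrier}}

\begin{proof}[Proof of Corollary~\ref{allbutone}]
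If $c_\eps$ is small, then $G_m\geq(1-\eps/2)\mu_{2m}V^m$ throughout the range. Suppose that~\eqref{gauss} fails for $m$. By~\eqref{A}, we have $m\leq m_0(\eps)$. By~\eqref{B},
$$\frac{\delta c^{2m}}T<\mu_{2m}V^m<\frac2\eps\cdot\frac{\delta(KL)^{2m}}T,$$
which gives~\eqref{window}. If two values of $m$ satisfied~\eqref{window}, we would have $\delta^{-1}\ll_\eps L^{2m_0}$. This is false for small $\delta$.
\end{proof}

For Proposition~\ref{barrier} we adapt the Sidon sets of Erd\H os and Tur\'an~\cite{ET41}, using power sums.

\begin{proof}[Proof of Proposition~\ref{barrier}]
Implied constants may depend on $m$. Let $B$ be a large constant, choose a prime $p\in[BL/\delta,2BL/\delta]$, and put
$$Q:=mp,\qquad T:=4\pi mLQ^{m-1}.$$
Define $\lambda_k>2\pi\e$ by $\frac{\lambda_k}{2\pi}\log\frac{\lambda_k}{2\pi\e}=k$. If $\lambda_k>\delta^{-2}$, set $\gamma_k:=\lambda_k$. The remaining $\lambda_k$ are more than $1/L$ apart, so the integers $n_k:=\lfloor L\lambda_k\rfloor$ are distinct. For these $k$, set
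$$\gamma_k:=\frac1L\Big(n_k+\sum_{i=2}^m\frac{r(n_k^i)}{Q^{i-1}}+\frac1{4mQ^{m-1}}\Big),$$
where $r(n)\in[0,p)$ is the residue of $n$ modulo $p$. As $|\gamma_k-\lambda_k|\leq2/L$, the counting function is as claimed.

Let $Z^*(t)$ be the sum raised to the power $2m$ in~\eqref{fake}. The terms with $\lambda_k>\delta^{-2}$ contribute $O(\delta)$ to it. Split the other terms into blocks $Z_\ell$, $\ell\geq0$, according to the condition $\ell p\leq n_k<(\ell+1)p$.

Consider a signed sum $\Sigma$ of $2m$ numbers $\gamma_k$ from one block, and suppose that $\widehat\Phi(T\Sigma/2\pi)\neq0$. Then $|\Sigma|<2\pi/T$, that is,
$$\Big|\sum_{i=1}^md_iQ^{m-i}+\frac{d_0}{4m}\Big|<\frac1{2m},$$
where $d_0=\sum\pm1$, $d_1=\sum\pm n_k$, and $d_i=\sum\pm r(n_k^i)$ for $i\geq2$. Since $d_0$ is even and $|d_0|\leq2m$, this forces $d_0=0$ and $\sum_{i\geq1} d_iQ^{m-i}=0$. Then $|d_i|<Q$ for $i\geq2$, so $d_m,\dots,d_1$ vanish in turn.

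Thus the $n_k$ with a plus sign and those with a minus sign have the same first $m$ power sums modulo $p$. By Newton's identities, these two multisets agree modulo $p$. Since they lie in one block, they are equal. As in Lemma~\ref{comb}, we conclude that
$$\langle Z_\ell^{2m}\rangle\leq\mu_{2m}v_\ell^m,\qquad v_\ell:=2\delta^2\sum_{\ell p\leq n_k<(\ell+1)p}\widehat\eta\Big(\frac{\delta\gamma_k}{2\pi}\Big)^2.$$
Partial summation gives $v_0\leq(1+o(1))V$. Block $\ell$ has at most $p$ terms, all with $\gamma_k\geq\ell B/\delta$, so $v_\ell\leq4B\delta L\e^{-\ell^2B^2/2\pi}$. By Minkowski's inequality,
$$\langle(Z^*)^{2m}\rangle\leq\big(\mu_{2m}+O(\e^{-B})+o(1)\big)V^m.$$

On the other hand, $Z^*(0)\sim L$ and $(Z^*)'\ll L/\delta$. Hence $Z^*\gg L$ on $[0,b\delta]$ for an absolute $b>0$. This interval contributes $\gg\delta L^{2m}/T\gg B^{1-m}V^m$ to the last mean, and it is omitted in~\eqref{fake}. It remains to take $B$ large.
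\end{proof}

\section{Proof of Theorem~\ref{sharp} and Corollary~\ref{omega}}

We prove a slightly stronger statement, in which small $x$ are deleted. Theorem~\ref{sharp} follows on taking $t_0=2$, since $\log(h^{-1})\sim L$ for $\delta/B\leq h\leq\delta$.

\begin{proposition}\label{trunc}
Fix $m$, $B$ and $\Phi$ as in Theorem~\ref{sharp}. Let $\delta\to0$, with $2\leq t_0\leq\sqrt T$ and $t_0L^m=o(\delta^{m-1}T)$. Put $f(h):=\langle D_h^{2m}\one_{t\geq t_0}\rangle/(hL)^m$. Then, for small $\delta$,
$$\int_{\delta/B}^\delta f(h)\frac{\d h}h\geq\mu_{2m}\log B-O(1),$$
with an absolute implied constant.
\end{proposition}

\begin{proof}
If RH is false, Lemma~\ref{false} shows that $f(h)\to\infty$ uniformly on $[\delta/B,\delta]$. So assume RH. Let $s(y):=\sin(y/2)/(y/2)$ and $u\in[\delta/B,\delta]$. All estimates below are uniform in $u$. For $0<h\leq\delta$, put
$$Y_h:=h\sum_\gamma s(h\gamma)s(u\gamma)^4z_\gamma,\qquad P:=\int_0^\delta W\Big(\frac h\delta\Big)\frac{Y_h^{2m}}{h^m}\frac{\d h}h,$$
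where $W(r):=1-\frac32r+\frac12r^3$ for $r\leq1$, and $W(r):=0$ for $r>1$. Note that $0\leq W\leq1$.

\smallskip
\emph{A lower bound for $\langle P\rangle$.} In the expansion of $P$, the tuple $(\gamma_1,\dots,\gamma_{2m})$ has weight
\begin{equation}\label{weight}
\prod_is(u\gamma_i)^4\int_0^\infty W\Big(\frac h\delta\Big)\prod_is(h\gamma_i)\,h^{m-1}\d h.
\end{equation}
For $y\in\R^3$, the function $W(|y|)$ is the normalized self-convolution of a ball of diameter $1$. The function $s(\gamma|y|)$ is the mean of $\e^{i\gamma y\cdot\omega/2}$ over unit vectors $\omega$. Both are therefore positive definite on $\R^3$; compare~\cite{S38}.

It follows that $W(|y|/\delta)\prod_is(\gamma_i|y|)$ is positive definite on $\R^3$, and hence on the subspace $\R^m$. It is continuous with compact support, so its integral over $\R^m$ is non-negative. In polar coordinates, this says that~\eqref{weight} is non-negative. Thus $P$ is admissible.

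For $u\leq h\leq\delta$, formula~\eqref{RvM} and the bound $1-s(y)^8\ll\min(1,y^2)$ give
$$\E Y_h^2=(1+o(1))\frac{hL}{2\pi}\int_\R s(y)^2s\Big(\frac{uy}h\Big)^8\d y=hL\Big(1+O\Big(\frac uh\Big)+o(1)\Big).$$
Also $W(h/\delta)=1+O(h/\delta)$. We apply~\eqref{pos}, discard the range $h<u$ from $\E P$, and use~\eqref{diag}. This yields, with an absolute implied constant,
\begin{equation}\label{lower}
\langle P\rangle\geq\E P\geq L^m\Big(\mu_{2m}\log\frac\delta u-O(1)\Big).
\end{equation}

\smallskip
\emph{An upper bound for $\langle P\rangle$.} Let $0<h\leq\delta$. Put $k:=\max(h,u)$ and $\widetilde Y:=(k/h)Y_h$. Let $\lambda$ be the probability measure with
$$\int\e^{i\xi w}\d\lambda(w)=\e^{-i\xi k/2}s(\min(h,u)\xi)\,s(u\xi)^3.$$
It is a translate of a convolution of four uniform measures, and is supported in $[-3\delta,3\delta]$.

By the explicit formula~\cite[Theorem 12.5]{MV07}, for almost all $t\geq1$,
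$$D_k(t)=-\sum_\gamma\e^{i\gamma t}\int_0^{\log(1+k)}\e^{(1/2+i\gamma)w}\d w+O(k),$$
and the series converges boundedly on compact sets. The inner integral is $k\e^{i\gamma k/2}s(k\gamma)+O(k^2)$, uniformly in $\gamma$. Since $\sum_\gamma|s(u\gamma)|^3\ll L/u$, we deduce that
\begin{equation}\label{smooth}
\int D_k(t+w)\d\lambda(w)=-\widetilde Y(t)+O_B(\delta L)\qquad(t\geq2).
\end{equation}

Put $\phi(t):=\Phi((t+3\delta)/T)\one_{t\geq t_0+1}$. By Jensen's inequality and the monotonicity of $\Phi$,
$$\int_0^\infty\phi(t)\Big(\int D_k(t+w)\d\lambda(w)\Big)^{2m}\d t\leq\int_{t_0}^\infty\Phi\Big(\frac tT\Big)D_k(t)^{2m}\d t.$$
The remaining weight $\Phi(t/T)-\phi(t)$ is non-negative and bounded, and its integral over $t\geq t_0+1$ is $O(\delta)$. The coefficients of $\widetilde Y$ are at most $\delta s(u\gamma)^4$ in modulus. Hence $\widetilde Y\ll_BL$, and $\int_w^{w+1}\widetilde Y^2\ll_B\delta L^2$ by~\eqref{local}. The remaining weight therefore contributes $O_B(t_0\delta L^{2m}/T)=o((\delta L)^m)$ to $\langle\widetilde Y^{2m}\rangle$.

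By~\eqref{smooth} and Minkowski's inequality, we conclude that
$$h^{-m}\langle Y_h^{2m}\rangle\leq L^m(h/k)^m\big((1+o(1))f(k)+o(1)\big).$$

\smallskip
\emph{Conclusion.} Integrate the last bound against $\d h/h$ over $(0,\delta]$ and compare with~\eqref{lower}. For small $\delta$ and an absolute $C_3>0$, we get
$$\frac{f(u)}m+\int_u^\delta f(h)\frac{\d h}h\geq\mu_{2m}\log\frac\delta u-C_3\qquad(\delta/B\leq u\leq\delta).$$
Let $I(r):=\int_{\delta\e^{-r}}^\delta f(h)\d h/h$. We may assume that $I(\log B)$ is finite. Then $I'(r)/m+I(r)\geq\mu_{2m}r-C_3$ for almost all $r\in[0,\log B]$. Since $I(0)=0$,
$$I(r)\geq\int_0^rm\e^{-m(r-w)}(\mu_{2m}w-C_3)\d w\geq\mu_{2m}r-\frac{\mu_{2m}}m-C_3.$$
Taking $r=\log B$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{omega}]
Let $n=2m$ and $\eps<1$, and put
$$J(x,H):=\int_1^x(\psi(w+H)-\psi(w)-H)^{2m}\d w.$$
If the claim is false, then
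\begin{equation}\label{contra}
J(x,H)\leq(\mu_{2m}-\eps)\,x\,(H\log(x/H))^m
\end{equation}
whenever $x$ is large and $(\log x)^{-1}\leq H/x\leq(\log x)^{-1/4}$.

Apply Proposition~\ref{trunc} with $\Phi(t)=\max(0,1-|t|)$, $\delta=T^{-3/10}$, $t_0=T^{1/3}$ and $T\to\infty$. Substitute $x=\e^t$ and $h=\delta y/x$. Since $\Phi$ is non-increasing on $\R_{\geq0}$,
$$\int_{\delta/B}^\delta f(h)\frac{\d h}h\leq\frac2T\int_{\e^{t_0}/B}^{\e^T}\Phi\Big(\frac{\log y}T\Big)\frac1{(\delta yL)^m}\int_y^{By}\frac{\partial J}{\partial x}(x,\delta y)\frac{\d x}x\,\frac{\d y}y.$$
For large $T$, the bound~\eqref{contra} applies with $H=\delta y$ throughout this region. Integrating by parts, the inner integral is at most
$$\frac{J(By,\delta y)}{By}+\int_y^{By}\frac{J(x,\delta y)}{x^2}\d x\leq(\mu_{2m}-\eps+o(1))(\delta yL)^m(1+\log B).$$
Hence $\mu_{2m}\log B-O(1)\leq(\mu_{2m}-\eps)(1+\log B)$, which is false for large $B$.
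\end{proof}

\begin{thebibliography}{GM87}

\bibitem[BF21]{BF21} R. de la Bret\`eche and D. Fiorilli, \emph{On a conjecture of Montgomery and Soundararajan}, Math. Ann. \textbf{381} (2021), 575--591. Numbering as in arXiv:2009.05760.

\bibitem[BK23]{BK23} R. de la Bret\`eche and V. Kuperberg, \emph{Lower bounds on weighted moments of primes in short intervals in number fields}, arXiv:2305.02662.

\bibitem[ET41]{ET41} P. Erd\H os and P. Tur\'an, \emph{On a problem of Sidon in additive number theory, and on some related problems}, J. London Math. Soc. \textbf{16} (1941), 212--215.

\bibitem[G95]{G95} D. A. Goldston, \emph{A lower bound for the second moment of primes in short intervals}, Exposition. Math. \textbf{13} (1995), 366--376.

\bibitem[GM87]{GM87} D. A. Goldston and H. L. Montgomery, \emph{Pair correlation of zeros and primes in short intervals}, in: Analytic Number Theory and Diophantine Problems, Progr. Math. \textbf{70}, Birkh\"auser, 1987, 183--203.

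\bibitem[L24]{L24} S.-K. Leung, \emph{Joint distribution of primes in multiple short intervals}, arXiv:2401.04000.

\bibitem[MS04]{MS04} H. L. Montgomery and K. Soundararajan, \emph{Primes in short intervals}, Comm. Math. Phys. \textbf{252} (2004), 589--617.

\bibitem[MV07]{MV07} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem[P85]{P85} J. Pintz, \emph{On the mean value of the remainder term of the prime number formula}, Banach Center Publ. \textbf{17} (1985), 411--417.

\bibitem[S38]{S38} I. J. Schoenberg, \emph{Metric spaces and completely monotone functions}, Ann. of Math. \textbf{39} (1938), 811--841.

\end{thebibliography}
\end{document}
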